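\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\FI}{\mathcal{FI}}
\newcommand{\DI}{\mathcal{DI}}
\newcommand{\wDI}{\mathrm{w}\mathcal{DI}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Extensions of weakly Ding injective modules]{Extensions of weakly Ding injective modules \\ and chain complexes}
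\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Gillespie and A. Iacob have left open the question of whether the weakly Ding injective modules over a left coherent ring are always closed under extensions. We show that they are not. Closure under extensions holds if, and only if, every Ding injective module is the direct sum of an injective and an FP-projective module. For chain complexes over a left coherent ring $R$, and for modules over $R[x]/(x^2)$, it holds exactly when $R$ is left Noetherian. We also classify the commutative Ding-Chen rings with this property: they are the ones which are Noetherian along their singular locus, in a sense that we make precise.
\end{abstract}

\maketitle

\section*{\textbf{Introduction}}

Gillespie and Iacob \cite{GI} have recently built a hereditary abelian model structure on the category of chain complexes over a left coherent ring, starting from the class of weakly Ding injective complexes. The underlying notion for modules is obtained from that of a Ding injective module by allowing FP-injective terms in the defining complex. It has been studied by Zeng and Chen \cite{ZC}, Iacob \cite{Iacob23,Iacob26} and Gillespie \cite{Gillespie26}.

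Several results of this theory assume that the class $\wDI(R)$ of weakly Ding injective modules is closed under extensions. For instance, this assumption makes $\wDI(R)$ the right half of a cotorsion pair, and it identifies the fibrant objects of the model structure above with the complexes of weakly Ding injective modules. Whether the assumption holds over every left coherent ring is recorded as an open question in \cite[Section 3.1]{GI}. The purpose of this paper is to answer this question in the negative, and to describe when the assumption does hold.

Section \ref{sec:extensions} deals with arbitrary left coherent rings. By work of Gillespie \cite[Section 6]{Gillespie26}, a weakly Ding injective module is the direct sum of a Ding injective and an FP-injective module. We observe that the first summand can be chosen without nonzero injective submodules, and we prove in Theorem \ref{theo:criterion} that $\wDI(R)$ is closed under extensions precisely when all Ding injective modules of this kind are FP-projective. This condition forces certain infinite direct sums of injective modules to be injective. In Theorem \ref{theo:complexes} we show that the weakly Ding injective complexes over $R$, or the weakly Ding injective modules over $R[x]/(x^2)$, are closed under extensions only if $R$ is left Noetherian. Every left coherent ring which is not left Noetherian thus gives rise to a counterexample.

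In Section \ref{sec:commutative} we turn to commutative Ding-Chen rings, where the criterion can be expressed in terms of ideals (Theorem \ref{theo:classification}). Over a local ring of this kind, $\wDI(R)$ is closed under extensions if, and only if, $R$ is Noetherian or has finite weak global dimension. Examples show that the global situation is different: the property can fail although all localisations are Artinian, and it can hold over a non-Noetherian domain of infinite weak global dimension.

\subsection*{Notation}

Throughout, $R$ is a left coherent ring with identity, and modules are left modules. We write $E(M)$ for the injective envelope of a module $M$, and $M^{(I)}$ for a direct sum of copies of $M$ indexed by a set $I$. Complexes are indexed homologically, and $Z_n(X)$ is the kernel of $X_n \to X_{n-1}$. For a class $\mathcal{A}$ of modules, $\mathcal{A}^\perp$ consists of the modules $M$ with $\Ext^1_R(A,M) = 0$ for all $A \in \mathcal{A}$, and ${}^\perp\mathcal{A}$ is defined dually. The ring $R[x]/(x^2)$, with $x$ central, is denoted by $R[\varepsilon]$.


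\section{\textbf{Preliminaries}}

We collect here the known results that we need, and prove a criterion for a direct sum of injective modules to be injective.

\subsection*{FP-injective and FP-projective modules}

A module $A$ is \emph{FP-injective} if $\Ext^1_R(N,A) = 0$ for every finitely presented module $N$. The class of these modules is denoted by $\FI(R)$, and the modules in ${}^\perp\FI(R)$ are called \emph{FP-projective}. We use the following facts without further reference.
\begin{itemize}
\item The class $\FI(R)$ is closed under extensions, direct sums and pure submodules. Since $R$ is left coherent, it is also closed under direct limits and cokernels of monomorphisms, and $\Ext^i_R(N,A) = 0$ for all $i \geq 1$ when $N$ is finitely presented and $A \in \FI(R)$ (see \cite{Stenstrom}).

\item The FP-projective modules are the direct summands of transfinite extensions of finitely presented modules \cite[Corollary 3.2.4]{GT}. They are closed under extensions.

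\item Every module $A \in \FI(R) \cap \FI(R)^\perp$ is injective. Indeed, $E(A)/A$ is FP-injective, so the inclusion $A \subseteq E(A)$ splits.
\end{itemize}

The next lemma is well known.

\begin{lemma}\label{lem:coherent}
Finitely generated submodules of FP-projective modules are finitely presented.
\end{lemma}

\begin{proof}
It is enough to treat the union of a continuous chain $(P_\alpha)$ with $P_0 = 0$ and with each $P_{\alpha+1}/P_\alpha$ finitely presented. We use induction on $\alpha$, the limit case being clear. Let $N \subseteq P_{\alpha+1}$ be finitely generated. Its image in $P_{\alpha+1}/P_\alpha$ is finitely presented by coherence. Hence $N \cap P_\alpha$ is finitely generated, and so finitely presented by induction. It follows that $N$ is finitely presented.
\end{proof}

\subsection*{Covers}

A map $\varphi \colon A \to M$ with $A \in \FI(R)$ is an \emph{FP-injective precover} if every map from an FP-injective module to $M$ factors through $\varphi$. It is a \emph{cover} if, moreover, every endomorphism $h$ of $A$ with $\varphi h = \varphi$ is invertible. Pinzon \cite{Pinzon} proved that every module $M$ over a left coherent ring has an FP-injective cover. We denote its kernel by $\Omega M$.

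Let us call a module \emph{reduced} if it has no nonzero injective submodule. The general theory of covers \cite[Theorem 1.2.7, Corollary 1.2.8 and Lemma 2.1.1]{Xu} gives:
\begin{itemize}
\item[(C1)] The module $\Omega M$ is reduced and belongs to $\FI(R)^\perp$.
\item[(C2)] The kernel of any FP-injective precover of $M$ is isomorphic to $\Omega M \oplus A$ for some $A \in \FI(R)$.
\end{itemize}

\subsection*{Direct sums of injective modules}

The proof of the following lemma adapts the counting argument of Faith and Walker \cite{FW}.

\begin{lemma}\label{lem:sigma}
Let $M$ be a module such that, for every set $I$, the module $M^{(I)}$ embeds in a module which is both injective and FP-projective. Then $E(M)^{(\mathbb{N})}$ is injective.
\end{lemma}

\begin{proof}
Put $\lambda = |R| + |M| + \aleph_0$. Choose a set $I$ with $|I| > \lambda$ and an injective FP-projective module $E$ containing $M^{(I)}$. There are two steps.
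\begin{enumerate}
\item \emph{$E$ is a direct sum of modules of cardinality at most $\lambda$.} Every finite subset $u \subseteq E$ lies in a pure submodule $A_u \subseteq E$ with $|A_u| \leq \lambda$, by \cite[Lemma 5.3.12]{EJ}. Each $A_u$ is FP-injective. A map from a finitely presented module to $E$ has its image in some $A_u$, so the sum map $\bigoplus_u A_u \to E$ is a pure epimorphism. Its kernel is pure in an FP-injective module, and hence is FP-injective. As $E$ is FP-projective, the sum map splits. By the Kaplansky--Walker theorem \cite[Theorem 26.1]{AF}, a direct summand of a direct sum of $\lambda$-generated modules is again such a direct sum. Thus $E = \bigoplus_{j \in J} C_j$ with $|C_j| \leq \lambda$.

\item \emph{$E(M)^{(\mathbb{N})}$ is isomorphic to a direct summand of $E$.} For $J' \subseteq J$, write $E_{J'} = \bigoplus_{j \in J'} C_j$. Suppose $|J'| \leq \lambda$. Then $|E_{J'}| \leq \lambda$, so at most $\lambda$ of the canonical copies of $M$ in $M^{(I)}$ meet $E_{J'}$ nontrivially. Any other copy projects injectively to $E_{J \setminus J'}$, and its image lies in $E_{J''}$ for some $J'' \subseteq J \setminus J'$ with $|J''| \leq \lambda$. By recursion we find pairwise disjoint sets $J_0, J_1, \ldots \subseteq J$ such that $M$ embeds in each $E_{J_n}$. Since $E_{J_n}$ is injective, it has a direct summand isomorphic to $E(M)$. Finally, $\bigoplus_n E_{J_n}$ is a direct summand of $E$. \qedhere
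\end{enumerate}
\end{proof}

\begin{corollary}\label{cor:noetherian}
If every injective module is FP-projective, then $R$ is left Noetherian.
\end{corollary}

\begin{proof}
Let $M = \bigoplus_{n \in \mathbb{N}} E_n$ with each $E_n$ injective. Then $M$ is isomorphic to a direct summand of $E(M)^{(\mathbb{N})}$, which is injective by Lemma \ref{lem:sigma}. So countable direct sums of injective modules are injective, and the Bass--Papp theorem \cite[Theorem 3.46]{Lam} applies.
\end{proof}


\section{\textbf{Extensions of weakly Ding injective modules and complexes}}\label{sec:extensions}

We say that a complex $X$ is \emph{$\FI$-acyclic} if it is exact and $\Hom_R(A,X)$ is exact for every $A \in \FI(R)$.

\begin{definition}
A module $M$ is:
\begin{enumerate}
\item \emph{Ding injective} if $M \simeq Z_0(T)$ for some $\FI$-acyclic complex $T$ of injective modules;
\item \emph{weakly Ding injective} if $M \simeq Z_0(X)$ for some $\FI$-acyclic complex $X$ of FP-injective modules.
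\end{enumerate}
These two classes are denoted by $\DI(R)$ and $\wDI(R)$.
\end{definition}

An exact complex of injective modules is $\FI$-acyclic if, and only if, all its cycles belong to $\FI(R)^\perp$. This yields the following standard properties.
\begin{itemize}
\item[(D1)] $\DI(R) \subseteq \FI(R)^\perp$, and every map from an FP-injective module to a Ding injective module factors through an injective module.

\item[(D2)] $\DI(R)$ is closed under direct products and under extensions. For extensions one applies the horseshoe construction in both directions. This is possible on the left because $\Ext^1_R(E,D) = 0$ for $E$ injective and $D \in \DI(R)$.

\item[(D3)] If $D \in \DI(R)$ and $A \in \FI(R)$, then $D \oplus A \in \wDI(R)$. Indeed, $A$ is a cycle of the contractible complex $0 \to A \xrightarrow{=} A \to 0$.
\end{itemize}

\subsection*{Reduced Ding injective modules}

The converse of (D3) is contained in \cite[Section 6]{Gillespie26}. We need to control the injective summands, so we prove it in the following form.

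\begin{lemma}\label{lem:decomposition}
Let $M \in \wDI(R)$. Then $M \simeq Z_0(T) \oplus A$, where $A$ is FP-injective and $T$ is an $\FI$-acyclic complex of injective modules all of whose cycles are reduced. If $M$ is Ding injective, then $A$ is injective. In particular, $A = 0$ if $M$ is Ding injective and reduced.
\end{lemma}

\begin{proof}
Write $M = Z_0(X)$ as in the definition. Put $Z_n = Z_n(X)$ and $K_{n} = \Omega Z_{n-1}$. Each $X_n \to Z_{n-1}$ is a surjective FP-injective precover with kernel $Z_n$. By (C2), we have $Z_n \simeq K_n \oplus A_n$ with $A_n \in \FI(R)$.

Let $T_{n+1} \to K_n$ be an FP-injective cover. It is surjective, because $K_n$ is a quotient of $X_{n+1}$. The map $T_{n+1} \oplus A_n \to K_n \oplus A_n \simeq Z_n$ is an FP-injective precover with kernel $\Omega K_n$, so $\Omega K_n \simeq K_{n+1} \oplus A'$ for some $A' \in \FI(R)$. By (C1), the module $A'$ is reduced and lies in $\FI(R) \cap \FI(R)^\perp$. Hence $A' = 0$, and we have exact sequences
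\[
0 \to K_{n+1} \to T_{n+1} \to K_n \to 0 \qquad (n \in \mathbb{Z}).
\]
The modules $K_n$ are reduced and belong to $\FI(R)^\perp$. Therefore $T_{n+1}$ lies in $\FI(R) \cap \FI(R)^\perp$ and is injective. Splicing these sequences gives $T$, and we take $A = A_0$. If $M$ is Ding injective, then $A \in \FI(R)^\perp$ by (D1), so $A$ is injective.
\end{proof}

\begin{lemma}\label{lem:radical} \
\begin{enumerate}
\item If an endomorphism $u$ of a reduced module factors through an injective module, then $1 - u$ is invertible.
\item A finite direct sum of reduced modules is reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be reduced and $E$ injective, and let $i \colon D \to E$ and $j \colon E \to D$ be maps. We claim that $ij$ lies in the Jacobson radical of $\End_R(E)$. This ring is von Neumann regular modulo its radical, and idempotents lift modulo the radical \cite[Theorem 13.1]{Lam}. Hence every right ideal not contained in the radical contains a nonzero idempotent. If the claim were false, there would thus be a nonzero idempotent $e = ijw$ with $w \in \End_R(E)$. Then $jw$ would embed the nonzero injective module $e(E)$ in $D$, which is impossible.

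For (1), write $u = ji$ as above. Then $1 - ij$ is invertible, and $1 + j(1-ij)^{-1}i$ is inverse to $1 - u$. For (2), let $E$ be an injective submodule, and so a direct summand, of a finite direct sum of reduced modules. The identity of $E$ is a finite sum of maps factoring through reduced modules. By the claim it lies in the radical of $\End_R(E)$, so $E = 0$.
\end{proof}

The following splitting result is the main step towards our criterion.

\begin{proposition}\label{prop:split}
Let
\[
0 \to F \to M \xrightarrow{p} D \to 0
\]
be an exact sequence in which $F$ is FP-injective and $D$ is Ding injective and reduced. If $M$ is weakly Ding injective, then the sequence splits.
\end{proposition}

\begin{proof}
We regard $F$ as a submodule of $M$. By (D1) and injectivity, we have:
\begin{itemize}
\item[$(*)$] Every map from $F$ to a Ding injective module $G$ extends to a map $M \to G$ which factors through an injective module.
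\end{itemize}
By Lemma \ref{lem:decomposition}, $M = G \oplus A$ with $G \in \DI(R)$ and $A \in \FI(R)$. Let $\iota \colon G \to M$ and $q \colon M \to G$ be the inclusion and the projection. Use $(*)$ to extend $q|_F$ to a map $v \colon M \to G$ which factors through an injective module. Then $q - v = gp$ for some $g \colon D \to G$. Put $u = 1_D - p \iota g$. We show that $u$ factors through an injective module.

We have
\[
up = p - p\iota(q - v) = p(1_M - \iota q) + p \iota v.
\]
The first term on the right factors through $A$, and the second one through an injective module. So $up$ factors through an FP-injective module. Choose an exact sequence
\[
0 \to D' \to E \xrightarrow{\pi} D \to 0
\]
with $E$ injective and $D' \in \DI(R)$. Since $D' \in \FI(R)^\perp$, there is $h \colon M \to E$ with $\pi h = up$. Then $h(F) \subseteq D'$, and by $(*)$ there is $h' \colon M \to D'$ which agrees with $h$ on $F$. Hence $h - h' = h''p$ for some $h'' \colon D \to E$. This gives $up = \pi h'' p$, and so $u = \pi h''$.

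By Lemma \ref{lem:radical}, the map $p \iota g = 1_D - u$ is invertible. Therefore $p$ is a split epimorphism.
\end{proof}

\subsection*{A criterion for closure under extensions}

\begin{theorem}\label{theo:criterion}
The following conditions are equivalent for a left coherent ring $R$:
\begin{itemize}
\item[(a)] $\wDI(R)$ is closed under extensions.
\item[(b)] Every reduced Ding injective module is FP-projective.
\item[(c)] Every Ding injective module is the direct sum of an injective module and an FP-projective module.
\end{itemize}
\end{theorem}

\begin{proof} \
\begin{itemize}
\item (a) $\Rightarrow$ (b): Let $D$ be reduced and Ding injective, and let $F \in \FI(R)$. In any exact sequence $0 \to F \to M \to D \to 0$ the end terms are weakly Ding injective. So is $M$ by (a), and the sequence splits by Proposition \ref{prop:split}. Thus $\Ext^1_R(D,F) = 0$.

\item (b) $\Rightarrow$ (a): Let $0 \to M_1 \to M \to M_2 \to 0$ be exact with $M_1, M_2 \in \wDI(R)$. By Lemma \ref{lem:decomposition}, $M_i \simeq D_i \oplus A_i$ with $D_i$ reduced and Ding injective, and $A_i \in \FI(R)$. We have $\Ext^1_R(A_2,D_1) = 0$ by (D1), and $\Ext^1_R(D_2,A_1) = 0$ by (b). Hence
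\[
\Ext^1_R(M_2,M_1) = \Ext^1_R(D_2,D_1) \oplus \Ext^1_R(A_2,A_1).
\]
The given sequence is therefore the direct sum of exact sequences $0 \to D_1 \to D \to D_2 \to 0$ and $0 \to A_1 \to A \to A_2 \to 0$. Here $D \in \DI(R)$ by (D2) and $A \in \FI(R)$, so $M \in \wDI(R)$ by (D3).

\item (b) $\Leftrightarrow$ (c): The forward implication follows from Lemma \ref{lem:decomposition}. For the converse, an injective direct summand of a reduced module is zero. \qedhere
\end{itemize}
\end{proof}

These conditions have the following consequence for direct sums, which will be used in Section \ref{sec:commutative}.

\begin{proposition}\label{prop:sums}
Suppose that $\wDI(R)$ is closed under extensions. Then $\bigoplus_{n \in \mathbb{N}} E(D_n)$ is injective for every sequence $(D_n)$ of reduced Ding injective modules.
\end{proposition}

\begin{proof}
We first show that any direct sum $\bigoplus_{i \in I} G_i$ of reduced Ding injective modules embeds in an injective FP-projective module. By (D2) and Lemma \ref{lem:decomposition}, we can write
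\[
P := \prod_{i \in I} G_i = Z \oplus E,
\]
where $E$ is injective and $Z \simeq Z_0(T)$ for an $\FI$-acyclic complex $T$ of injective modules with reduced cycles. Let $e \in \End_R(P)$ be the projection onto $E$, and let $y \in E \cap \bigoplus_i G_i$. Then $y$ lies in a finite subsum $N$, which is reduced by Lemma \ref{lem:radical} (2). Consider the composite
\[
u \colon N \subseteq P \xrightarrow{e} P \to N,
\]
where the last map is the coordinate projection. It factors through $E$ and fixes $y$, so $y = 0$ by Lemma \ref{lem:radical} (1). Hence $\bigoplus_i G_i$ embeds in $P/E \simeq Z_0(T)$, and so in the injective module $T_0$. The latter is an extension of $Z_{-1}(T)$ by $Z_0(T)$, and is therefore FP-projective by Theorem \ref{theo:criterion}.

It follows that $M = \bigoplus_n D_n$ satisfies the hypothesis of Lemma \ref{lem:sigma}. Thus $E(M)^{(\mathbb{N})}$ is injective, and it has a direct summand isomorphic to $\bigoplus_n E(D_n)$.
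\end{proof}

\subsection*{Chain complexes and dual numbers}

FP-injective, Ding injective and weakly Ding injective complexes are defined as for modules, working in the category of chain complexes. We use the following descriptions from \cite[Section 2 and Proposition 3.2]{GI}:
\begin{itemize}
\item A complex is FP-injective if, and only if, it is exact and has FP-injective cycles.
\item A complex is Ding injective if, and only if, all its terms are Ding injective.
\item Every weakly Ding injective complex is the direct sum of a Ding injective complex and an FP-injective complex.
\end{itemize}
In particular, the terms of a weakly Ding injective complex are weakly Ding injective. The next result also determines when the converse holds. Note that $R[\varepsilon]$ is left coherent, since it is finitely generated and free over $R$.

\begin{theorem}\label{theo:complexes}
The following conditions are equivalent for a left coherent ring $R$:
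\begin{itemize}
\item[(a)] $R$ is left Noetherian.
\item[(b)] $\wDI(R[\varepsilon])$ is closed under extensions.
\item[(c)] The weakly Ding injective complexes of $R$-modules are closed under extensions.
\item[(d)] Every complex of weakly Ding injective $R$-modules is a weakly Ding injective complex.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose (a). Over the left Noetherian ring $R[\varepsilon]$ every FP-injective module is injective, so (b) follows from (D2). Likewise, FP-injective $R$-modules and FP-injective complexes are injective. Hence $\wDI(R) = \DI(R)$, and the weakly Ding injective complexes are the complexes with terms in $\DI(R)$. This gives (c) and (d).

For the converses, let $E$ be an injective and $F$ an FP-injective $R$-module. By Corollary \ref{cor:noetherian}, it is enough to prove $\Ext^1_R(E,F) = 0$ under each of (b), (c) and (d).
\begin{itemize}
\item \underline{Dual numbers}: Assume (b) and put $S = R[\varepsilon]$. For an $S$-module $A$, let $A_\bullet$ be the complex $\cdots \xrightarrow{\varepsilon} A \xrightarrow{\varepsilon} A \xrightarrow{\varepsilon} \cdots$. Its homology in each degree is $\Ext^1_S(S/S\varepsilon,A)$, so $A_\bullet$ is exact whenever $A \in \FI(S)$.

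The $S$-module $Q = \Hom_R(S,E)$ is injective, and the cycles of $Q_\bullet$ are isomorphic to $E$, with $\varepsilon$ acting as zero. For $A \in \FI(S)$, the complex $\Hom_S(A,Q_\bullet) \simeq \Hom_R(A_\bullet,E)$ is exact. Thus $E \in \DI(S)$. Moreover, $E$ is reduced as an $S$-module: if $A \subseteq E$ is injective over $S$, then $A_\bullet$ is exact with zero differential, so $A = 0$. By Theorem \ref{theo:criterion}, $E$ is FP-projective over $S$.

Since $S$ is free over $R$, we have
\[
\Ext^1_S(N,\Hom_R(S,F)) \simeq \Ext^1_R(N,F)
\]
for every $S$-module $N$. Finitely presented $S$-modules are finitely presented over $R$, so $\Hom_R(S,F) \in \FI(S)$. Taking $N = E$ now gives $\Ext^1_R(E,F) = 0$.

\item \underline{Chain complexes}: Assume (c) or (d), and let $0 \to F \xrightarrow{f} A \to E \to 0$ be an exact sequence of $R$-modules. Let $X$ be the complex $F \xrightarrow{f} A$ concentrated in degrees $1$ and $0$. Its terms are FP-injective, and so weakly Ding injective. It also has the FP-injective subcomplex $F \xrightarrow{=} F$, and the quotient is the Ding injective complex with $E$ in degree $0$. So under either assumption $X$ is weakly Ding injective.

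Write $X = L \oplus B$, with $L$ Ding injective and $B$ FP-injective. As $B$ is exact, $B_1 \to B_0$ is an isomorphism. The module $L_1$ is Ding injective and a direct summand of $F$, so it is injective. Hence the monomorphism $L_1 \to L_0$ splits, and so does $f$. \qedhere
\end{itemize}
\end{proof}

\begin{remark}
The proof shows which extensions leave the class. If $R$ is left coherent but not left Noetherian, there is a nonsplit exact sequence $0 \to F \xrightarrow{f} A \to E \to 0$ with $F$ FP-injective and $E$ injective. Make $M = F \oplus A$ an $R[\varepsilon]$-module by setting $\varepsilon(y,a) = (0,f(y))$. Then $M$ is a nonsplit extension of the reduced Ding injective module $E$ by the FP-injective module $F \oplus f(F) \simeq \Hom_R(R[\varepsilon],F)$. By Proposition \ref{prop:split}, $M$ is not weakly Ding injective.
\end{remark}


\section{\textbf{Commutative Ding-Chen rings}}\label{sec:commutative}

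In this section $R$ is commutative and coherent. It is a \emph{Ding-Chen ring} if there is $d \geq 0$ such that $\Ext^{d+1}_R(N,R) = 0$ for every finitely presented module $N$. For such a ring, by \cite[Section 4]{Gillespie10},
\begin{equation}\label{eqn:trivial}
{}^\perp\DI(R) = \{ \text{modules of finite flat dimension} \}.
\end{equation}

Let $\Sing(R)$ be the set of primes $\fp$ for which $R_\fp$ has infinite weak global dimension. Any prime containing a member of $\Sing(R)$ belongs to $\Sing(R)$. For $\fp \in \Sing(R)$, the residue field $k(\fp)$ has infinite flat dimension. Indeed, its flat dimension bounds the lengths of the minimal free resolutions of all finitely presented modules over the coherent local ring $R_\fp$.

We shall also use that FP-injectivity localises. If $A \in \FI(R)$, then $A_\fp \in \FI(R)$, being a direct limit of copies of $A$. By coherence we also have
\begin{equation}\label{eqn:local}
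\Ext^i_{R_\fp}(N_\fp,A_\fp) \simeq \Ext^i_R(N,A)_\fp = 0 \qquad (i \geq 1)
\end{equation}
for every finitely presented module $N$. In particular, $A_\fp$ is an injective $R_\fp$-module if $R_\fp$ is Noetherian.

\subsection*{Rings which are Noetherian along a set of primes}

\begin{definition}\label{def:along}
Let $V$ be a set of prime ideals. We say that $R$ is \emph{Noetherian along $V$} if:
\begin{itemize}
\item[(N1)] every $\fp \in V$ is finitely generated, and
\item[(N2)] every ideal $J$ contains a finitely generated ideal $J_0$ such that $(J/J_0)_\fp = 0$ for all $\fp \in V$.
\end{itemize}
\end{definition}

Condition (N2) implies that $R_\fp$ is Noetherian for every $\fp \in V$, and the converse holds if $V$ is finite. The usual proof of the Bass--Papp theorem gives the following reformulation.

\begin{lemma}\label{lem:BassPapp}
The following are equivalent for a set $V$ of primes:
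\begin{itemize}
\item[(a)] Condition {\rm (N2)} holds.
\item[(b)] Every direct sum of modules of the form $E(R/\fp)$, with $\fp \in V$, is injective.
\item[(c)] Every countable direct sum of such modules is injective.
\end{itemize}
\end{lemma}

\begin{proof}
Recall that $E(R/\fp)$ is the injective envelope of $k(\fp)$ over $R_\fp$. Thus $\Hom_R(M,E(R/\fp)) = 0$ if, and only if, $M_\fp = 0$.

For (a) $\Rightarrow$ (b), let $f$ be a map from an ideal $J$ to such a direct sum, and take $J_0$ as in (N2). All but finitely many components of $f$ vanish on $J_0$, and hence on $J$. So $f$ has its image in a finite subsum, and extends to $R$. The implication (b) $\Rightarrow$ (c) is trivial.

For (c) $\Rightarrow$ (a), suppose that (N2) fails for $J$. We can then choose finitely generated ideals $J_1 \subseteq J_2 \subseteq \cdots \subseteq J$ and primes $\fp_n \in V$ with $(J_{n+1}/J_n)_{\fp_n} \neq 0$. Put $J' = \bigcup_n J_n$, and choose nonzero maps $f_n \colon J' \to E(R/\fp_n)$ vanishing on $J_n$. They define a map $J' \to \bigoplus_n E(R/\fp_n)$ with infinitely many nonzero components. Such a map cannot be extended to $R$.
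\end{proof}

The next result does not require $R$ to be Ding-Chen. Its proof adapts local cohomology arguments that are standard over Noetherian rings, where exact complexes of injective modules are known to be supported on the singular locus (see \cite{Stevenson}).

\begin{proposition}\label{prop:sufficient}
If the commutative coherent ring $R$ is Noetherian along $\Sing(R)$, then $\wDI(R)$ is closed under extensions.
\end{proposition}

\begin{proof}
Put $V = \Sing(R)$, and let $\mathcal{J}$ be the set of finite products of primes in $V$, including the empty product $R$. The ideals in $\mathcal{J}$ are finitely generated, and any prime containing one of them belongs to $V$. For a module $M$, let $\Gamma M$ be the submodule of elements annihilated by some member of $\mathcal{J}$. Finite generation gives $\Gamma(M/\Gamma M) = 0$. We call $M$ \emph{torsion} if $\Gamma M = M$.

Let $T$ be an exact complex of injective modules, and put $T' = T/\Gamma T$. We show in five steps that $Z_0(T)$ has a decomposition as in Theorem \ref{theo:criterion} (c).
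\begin{enumerate}
\item \emph{Torsion modules are FP-projective.} For $I \in \mathcal{J}$, all primes of $R/I$ are finitely generated, so $R/I$ is Noetherian by Cohen's theorem. Hence every nonzero torsion module contains a copy of $R/\fp$ for some $\fp \in V$. Quotients of torsion modules are torsion, so every torsion module is a transfinite extension of such modules $R/\fp$. These are finitely presented by (N1).

\item \emph{If $E$ is injective, so is $\Gamma E$.} By (1) and Zorn's lemma, $\Gamma E$ has an essential submodule of the form $\bigoplus_\alpha R/\fp_\alpha$ with $\fp_\alpha \in V$. By Lemma \ref{lem:BassPapp}, the injective envelope of $\Gamma E$ is $\bigoplus_\alpha E(R/\fp_\alpha)$. This module is torsion: as $R_{\fp_\alpha}$ is Noetherian, each element of $E(R/\fp_\alpha)$ is annihilated by a power of $\fp_\alpha$. An injective envelope of $\Gamma E$ inside $E$ is therefore equal to $\Gamma E$.

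It follows that $0 \to \Gamma T \to T \to T' \to 0$ is split in each degree, and that $T'$ is a complex of injective modules.

\item \emph{$T'$ is exact.} The complex $\Gamma T$ is the directed union of the complexes $\Gamma_I T$ for $I \in \mathcal{J}$, where $\Gamma_I$ denotes $I$-power torsion. So it suffices to show that $(\Gamma_I T)_\fp \simeq \Gamma_I(T_\fp)$ is exact for all $I \in \mathcal{J}$ and all primes $\fp$. If $\fp \notin V$, then $I \not\subseteq \fp$ and this complex is zero. If $\fp \in V$, then $T_\fp$ is an exact complex of injective modules over the Noetherian ring $R_\fp$. If $I$ has $r$ generators, dimension shifting for local cohomology over $R_\fp$ gives
\[
H^1_I(Z_n(T_\fp)) \simeq H^{r+1}_I(Z_{n+r}(T_\fp)) = 0
\]
for all $n$. Hence $\Gamma_I(T_\fp)$ is exact.

\item \emph{$C = \Hom_R(N,T')$ is exact for every finitely presented $N$.} We have $C_\fp \simeq \Hom_{R_\fp}(N_\fp,T'_\fp)$. If $\fp \notin V$, then $N_\fp$ has finite projective dimension, so $C_\fp$ is exact by (3), \eqref{eqn:local} and dimension shifting. The total homology $H$ of $C$ is thus supported in $V$.

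Suppose $H \neq 0$. Since the localisations at primes in $V$ are Noetherian, the support of $H$ has a minimal element $\fq \in V$. Then $H_\fq$ is a nonzero $\fq$-power torsion module. Let $K$ be the Koszul complex over $R_\fq$ on a finite generating set of $\fq$, and let $Y$ be the total complex of $\Hom_{R_\fq}(K,C_\fq)$.

Up to a shift, $Y$ is obtained from $C_\fq$ by finitely many mapping cones of multiplications by elements of $\fq$. Such an element cannot act injectively on a nonzero $\fq$-power torsion module. So at each step the total homology remains nonzero and $\fq$-power torsion. Hence $Y$ is not exact.

On the other hand, fix $n$. The $R_\fq$-module $(T'_n)_\fq$ is injective. It has no nonzero element annihilated by $\fq$, because $\fq$ is finitely generated and $\Gamma T'_n = 0$. The homology of $K \otimes N_\fq$ is annihilated by $\fq$, so the complex
\[
\Hom_{R_\fq}(K,(C_n)_\fq) \simeq \Hom_{R_\fq}(K \otimes_{R_\fq} N_\fq,(T'_n)_\fq)
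\]
is exact. This holds for every $n$, and $K$ is bounded, so $Y$ is exact. The contradiction shows that $H = 0$.

\item \emph{Conclusion.} By (3) and (4), $T'$ is a pure exact complex of injective modules. \v{S}\v{t}ov\'{\i}\v{c}ek proved that every pure exact complex of pure-injective modules is contractible \cite[Section 5]{Stovicek}. Hence $T'$ is contractible, and the degreewise split sequence in (2) splits as a sequence of complexes. Therefore
\[
Z_0(T) \simeq Z_0(\Gamma T) \oplus Z_0(T').
\]
The first summand is FP-projective by (1). The second is injective, as it is a direct summand of $T'_0$. \qedhere
\end{enumerate}
\end{proof}

\subsection*{The classification}

Over a Ding-Chen ring, every singular prime is associated to a reduced Ding injective module.

\begin{lemma}\label{lem:detect}
Let $R$ be a commutative Ding-Chen ring and $\fp \in \Sing(R)$. Then $R/\fp$ embeds in a reduced Ding injective module.
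\end{lemma}

\begin{proof}
Since $k(\fp)$ has infinite flat dimension, \eqref{eqn:trivial} provides an $\FI$-acyclic complex $T$ of injective modules such that $\Hom_R(k(\fp),T)$ is not exact. Put $U = \Hom_R(R_\fp,T)$. As $R_\fp$ is flat, the terms of $U$ are injective $R$-modules, and $U$ is exact by \eqref{eqn:trivial}. For every module $M$ we have
\[
\Hom_R(M,U) \simeq \Hom_R(M_\fp,T).
\]
Taking $M \in \FI(R)$ shows that $U$ is $\FI$-acyclic. Taking $M = k(\fp)$ shows that, for some $n$, there is a map $f \colon k(\fp) \to Z_n(U)$ which does not lift to $U_{n+1}$.

By Lemma \ref{lem:decomposition}, $Z_n(U) = D \oplus E$ with $D$ reduced and Ding injective, and $E$ injective. The inclusion $E \to Z_n(U)$ lifts to $U_{n+1}$, so the component $k(\fp) \to D$ of $f$ is nonzero. Now $D$ is an $R_\fp$-module, being a direct summand of one, and $R$-linear maps between $R_\fp$-modules are $R_\fp$-linear. Hence this component is injective, and $R/\fp \subseteq k(\fp)$ embeds in $D$.
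\end{proof}

\begin{theorem}\label{theo:classification}
Let $R$ be a commutative Ding-Chen ring. Then $\wDI(R)$ is closed under extensions if, and only if, $R$ is Noetherian along $\Sing(R)$.
\end{theorem}

\begin{proof}
The ``if'' part is Proposition \ref{prop:sufficient}. Suppose that $\wDI(R)$ is closed under extensions. For each $\fp \in \Sing(R)$, use Lemma \ref{lem:detect} to embed $R/\fp$ in a reduced Ding injective module $D(\fp)$.
\begin{itemize}
\item \underline{Condition (N1)}: The module $D(\fp)$ is FP-projective by Theorem \ref{theo:criterion}. So $R/\fp$ is finitely presented by Lemma \ref{lem:coherent}, that is, $\fp$ is finitely generated.

\item \underline{Condition (N2)}: For any sequence $(\fp_n)$ in $\Sing(R)$, the module $\bigoplus_n E(R/\fp_n)$ is a direct summand of $\bigoplus_n E(D(\fp_n))$. The latter is injective by Proposition \ref{prop:sums}, so Lemma \ref{lem:BassPapp} applies. \qedhere
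\end{itemize}
\end{proof}

\begin{corollary}\label{cor:local}
Let $(R,\fm)$ be a commutative local Ding-Chen ring. Then $\wDI(R)$ is closed under extensions if, and only if, $R$ is Noetherian or has finite weak global dimension.
\end{corollary}

\begin{proof}
If $R$ has finite weak global dimension, then $\Sing(R)$ is empty and the conditions of Definition \ref{def:along} hold trivially. Otherwise $\fm \in \Sing(R)$, and they hold exactly when $R$ is Noetherian.
\end{proof}

\begin{example}
Let $k$ be a field. In (1) and (2) below, $R$ is the union of a chain of quasi-Frobenius subrings $R_n$, and is flat over each of them. Such a ring is Ding-Chen. Indeed, every finitely presented $R$-module has the form $N = R \otimes_{R_n} N'$ with $N'$ finitely generated. So $N$ has a resolution by finitely generated free modules, and $R$ is coherent. Moreover, $\Ext^1_R(N,R) \simeq \Ext^1_{R_n}(N',R) = 0$, since flat $R_n$-modules are injective.
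\begin{enumerate}
\item Let $R = k[x_1,x_2,\ldots]/(x_1^2,x_2^2,\ldots)$. This local ring is not Noetherian, and $R/(x_1)$ has infinite flat dimension. By Corollary \ref{cor:local}, $\wDI(R)$ is not closed under extensions. For countable $k$, this counterexample is a countable commutative local ring which is FP-injective over itself.

\item Let $R$ be the ring of sequences in $k[\varepsilon]$ which are eventually constant with value in $k$, so that $R_n \simeq k[\varepsilon]^n \times k$. Every localisation of $R$ at a prime is isomorphic to $k[\varepsilon]$ or to $k$. The singular primes are the principal ideals $\fm_n = \{ a \in R : a_n \in k\varepsilon \}$, so (N1) holds. However, the nilradical is nonzero at every $\fm_n$, while each of its finitely generated subideals vanishes at almost all $\fm_n$. So (N2) fails, and $\wDI(R)$ is not closed under extensions. The property therefore cannot be tested on localisations.

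\item Let $B$ be the ring of entire functions in one variable $z$. It is a non-Noetherian B\'ezout domain, and $B_{(z)}$ is a discrete valuation ring. The domain $R = B[x]/(x^2 - z^3)$ is free of rank $2$ over $B$, so it is coherent and not Noetherian. Since $R \simeq \Hom_B(R,B)$, we have $\Ext^2_R(N,R) \simeq \Ext^2_B(N,B) = 0$ for every finitely presented $N$. Thus $R$ is Ding-Chen.

The algebra $R[z^{-1}]$ is separable over $B[z^{-1}]$. So each of its modules $M$ is a direct summand of $R \otimes_B M$, and has flat dimension at most $1$. The only prime containing $z$ is $\fm = (x,z)$, and $R_\fm$ is Noetherian but not regular. Hence $\Sing(R) = \{\fm\}$, and $R$ is Noetherian along this set. Therefore $\wDI(R)$ is closed under extensions, although $R$ is a non-Noetherian domain of infinite weak global dimension.
\end{enumerate}
\end{example}


\end{document}
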